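\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\title{Counting orbits of outer symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albers, Chavez Caliz, and Tabachnikov proved that the outer symplectic billiard about a closed immersed submanifold $M\subset\R^{2d}$ has an orbit of every odd period. For generic $M$ they expected the number of orbits to grow linearly with the period.

For strictly convex hypersurfaces we prove linear growth in all periods $n$, and the sharp lower bound $d(n-1)$ for odd primes $n$. For every other generic $M$ the growth is exponential, with one case left open: odd periods for non-convex spheres of dimension at least 2 and codimension at most 2.

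For arbitrary $M$ we show that every odd $n\ge3$ is the minimal period of an orbit. We also show, with no condition on $M$, that two transverse Lagrangian subspaces are connected by an $n$-link orbit for every $n$, and by two such orbits if $n\ne3,4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The outer billiard about a plane oval moves an exterior point along a tangent line to its mirror image in the point of contact. It goes back to B. Neumann and was popularized by J. Moser \cite{Mo}. S. Tabachnikov \cite{Ta1} extended it to strictly convex hypersurfaces in symplectic space, and Lagrangian tables were considered in \cite{FuT}. In \cite{ACT}, P. Albers, A. Chavez Caliz, and S. Tabachnikov took as the table an arbitrary closed immersed submanifold $M\subset\R^{2d}$.

Two existence theorems are proved in \cite{ACT}. First, there is a non-degenerate $n$-periodic orbit for each odd $n\ge3$. Second, under a condition on $M$ called (LL), two transverse Lagrangian subspaces are connected by at least two non-degenerate $n$-link orbits, or ``shots''. The authors expect that (LL) is superfluous, that the number of shots grows linearly with $n$, and that so does the number of periodic orbits when $M$ is generic. See also the problem list \cite{Op}.

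For strictly convex hypersurfaces with $d\ge2$, the best count known to us is the sharp bound $2d$ in period 3 \cite{Ta3}. That paper asks for an extension to higher periods, both odd and even; the state of this question is reviewed in \cite{ACT2}. Orbits of period 4 about symplectically self-polar bodies are constructed in \cite{BB}. Linear bounds are known for conventional billiards \cite{FT}, and inner symplectic billiards are treated in \cite{ACT3}.

The paper is organized as follows.

Section \ref{sect:all} makes no assumption on $M$. Theorem \ref{thm:min} provides an orbit whose \emph{minimal} period is any given odd $n\ge3$. Theorem \ref{thm:shots} removes condition (LL): there is always one $n$-link shot, and there are two if $n\ne3,4$.

Section \ref{sect:convex} concerns strictly convex hypersurfaces. By Theorem \ref{thm:convex}, every $n\ge3$ is a minimal period, and there are more than $\lfloor (n-1)/2\rfloor$ orbits of period $n$. There are at least $2d\lfloor (n-1)/2\rfloor$ of them if $n$ is prime, or $n=4$, or the orbits are transverse fixed points, and this number is optimal. The proof rests on a discrete version of Clarke's dual action principle \cite{Cl}. For $n=3$ it leads to the lens space used in \cite{Ta3}.

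Section \ref{sect:gen} concerns generic submanifolds other than convex hypersurfaces. Theorem \ref{thm:exp} gives at least $(\beta-1)^{n-o(n)}$ orbits of minimal period $n$, where $\beta$ is the larger of 3 and the sum of the Betti numbers of $M$. This holds for all large even $n$. It holds for all large odd $n$ if $M$ is a curve, or has codimension at least 3, or is not a sphere. If $M$ is not a sphere, the same bound holds for shots. Far from a convex table the billiard follows a Hamiltonian flow \cite{Ta2,ACT2}. Far from a non-convex one it can follow several flows, and we treat the choice among them as a control problem.

The expectations of \cite{ACT} are thus not settled in full. We do not prove growth in odd periods for non-convex spheres of dimension at least 2 and codimension at most 2, nor growth of the number of shots for spheres. For $n=3,4$, the second shot remains open when the Lagrangian subspaces are in a special position.

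\section{Orbits about an arbitrary submanifold}\label{sect:all}

\subsection{Definitions and generating functions}

Let $(V,\omega)$ be the standard symplectic $\R^{2d}$, and let $\iota:M\to V$ be a smooth immersion of a closed connected manifold of dimension $m\ge1$. We regard $T_xM$ as a subspace of $V$. Points $z,z'$ \emph{correspond} if, for some $x\in M$,
$$
\iota(x)=\tfrac12(z+z'),\qquad \omega(z'-z,T_xM)=0 .
$$
An \emph{orbit} is a polygonal line whose consecutive vertices correspond. It is \emph{non-degenerate} if the midpoints of consecutive edges are distinct. Fix transverse affine Lagrangian subspaces $L_1,L_2$ and place the origin at their intersection. A \emph{shot} is an orbit from $L_1$ to $L_2$.

Let $N(n)$ be the number of non-degenerate $n$-periodic orbits, up to cyclic shift and reversal, and let $N_0(n)$ count those of minimal period $n$. Let $S(n)$ be the number of non-degenerate $n$-link shots.

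The area of a polygonal line is $A=\frac12\sum\omega(z_i,z_{i+1})$. A \emph{word} is a finite sequence of points of $V$; it is \emph{reduced} if consecutive letters differ. We use the following facts from \cite[Sections 2.3, 2.4]{ACT}. A word $w$ of length $n$ is the sequence of midpoints of a unique polygonal line from $L_1$ to $L_2$, whose area we call $G(w)$. If $n$ is odd, it is also the sequence of midpoints of a unique closed polygon, whose area we call $F(w)$. The critical points of $G$ and $F$ on $M^n$ give the shots and the periodic orbits, respectively.

Inserting two equal adjacent letters adds an edge traversed back and forth, and changes neither $F$ nor $G$.

\begin{lemma}\label{lm:word}
Let $u$ be a word of odd length, and let $z$ be the first vertex of its closed polygon. Replacing a letter $z$ of any word by $u$ increases $G$, and $F$ when it is defined, by $F(u)$.
\end{lemma}

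\proof
Let $z=z_0,\dots,z_k=z$ be the polygon. Successive reflections in the letters of $u$ take a point $y$ to the points $y_j=z_j+(-1)^j(y-z)$, ending at $y_k=2z-y$. The area of this line is
$$
F(u)+\tfrac12\sum_{j=0}^{k-1}(-1)^j\omega(y-z,z_j+z_{j+1})=F(u)+\omega(y,z),
$$
and $\omega(y,z)$ is the area of the single edge from $y$ to $2z-y$.
\proofend

\subsection{Minimal periods}

\begin{theorem}\label{thm:min}
For every $M$ and every odd $n\ge3$ one has $N_0(n)\ge1$.
\end{theorem}

\proof
If $M$ lies in an affine Lagrangian subspace, then $F\equiv0$ on $M^n$, and any $n$ distinct letters give the desired orbit. Otherwise the proof of \cite[Theorem 2]{ACT} shows that a maximum $w$ of $F$ gives a non-degenerate orbit, and that $F(w)>0$.

Suppose that $w=u^l$ with $l>1$; then $l$ is odd and $F(u)>0$. Let $z_1,\dots,z_k$ be the polygon of $u$, and let $u_j$ be the cyclic shift of $u$ that starts at $z_j$. Some triangle $z_1z_iz_{i+1}$ has positive area, and $F(z_1,z_i,z_{i+1})$ is four times this area. By Lemma \ref{lm:word},
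$$
F(u_1^{\,l-2}u_iu_{i+1})=lF(u)+F(z_1,z_i,z_{i+1})>F(w),
$$
a contradiction.
\proofend

\subsection{Shots without condition (LL)}

Call $z\in V$ a \emph{center} if $\omega(\iota(x)-z,T_xM)=0$ for all $x$. Condition (LL) of \cite{ACT} says that there are no centers. The centers form an affine subspace, and if $e$ is the difference of two centers, then $\omega(\iota(x),e)$ is constant on $M$.

\begin{theorem}\label{thm:shots}
For every $M$ one has $S(n)\ge1$ for all $n\ge1$, and $S(n)\ge2$ for $n\ne3,4$. Moreover, $S(4)\ge2$ unless the origin is a center, and $S(3)\ge2$ unless both ends of some 1-link shot are centers.
\end{theorem}

\proof
If $G$ is constant on $M^n$, every reduced word gives a shot. If $G$ is not constant and both extreme values are attained by reduced words, we are also done. So assume that one of them, say the minimum, is not attained by a reduced word.

Cancel adjacent equal letters in a minimizer until a reduced word $w_0$ remains; its length is $k\le n-2$. Let $z$ be a vertex of the polygonal line of $w_0$, and let $x\in M$. Inserting $n-k$ copies of $\iota(x)$ at $z$ gives a minimizer, hence a critical point, so $\omega(\iota(x)-z,T_xM)=0$. Thus all vertices of this line are centers, and so are the letters of $w_0$.

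Suppose that $k\ge2$. Let $Q,Q'$ be consecutive letters of $w_0$, and let $R\in\iota(M)$ be a new letter. The triangle $RQQ'$ has zero area, since $\omega(R-Q,Q'-Q)=0$. By Lemma \ref{lm:word}, the words $(Q',Q,R)$ and $(R,Q,Q')$ are therefore interchangeable. So replacing $(Q,Q')$ by $(R,Q',Q,R)$ preserves $G$. The new word is reduced and again has two adjacent letters that are centers. Repeating this yields a reduced minimizer of length $n$, a contradiction. Hence $w_0$ is empty if $n$ is even, and $w_0=(Q)$ if $n$ is odd.

\emph{The case $n\ge5$.} Let $s=\lceil n/2\rceil\ge3$. Take distinct $R_1,\dots,R_s\in\iota(M)$, with indices modulo $s$, and form the reduced word
$$
(R_1,R_3,\ R_2,R_4,\ \dots,\ R_s,R_{s+2}).
$$
Its reflections compose to the identity. If $n$ is even, call this word $u$. If $n$ is odd, choose $R_2=Q$ and obtain $u$ by erasing the last letter; the composition is then the reflection in $Q$. The reversed word $\bar u$ satisfies $G(u)+G(\bar u)=2G(w_0)$. For even $n$ this is because the two lines are the same closed polygon with opposite orientations. For odd $n$ it follows from Lemma \ref{lm:word} and $F(\bar u)=-F(u)$. So $u$ or $\bar u$ is a reduced minimizer, a contradiction.

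\emph{The case $n=2$.} Here $G>0$ on $U=\{(x,y)\mid\iota(x)\ne\iota(y)\}$, and $G=0$ elsewhere. If $S(2)=1$, the critical points in $U$ are finitely many global maxima. Each component of $U$ is then the basin of one of them for the gradient flow, and is contractible. For $m=1$ this is false, since the loop $x\mapsto(x,x+\eps)$ is essential in the torus. For $m\ge2$ the manifold $U$ is connected and carries the free involution $(x,y)\mapsto(y,x)$, contrary to Smith's fixed point theorem.

\emph{The cases $n=3,4$.} The word $w_0$ puts us in the exceptional position, and it remains to show that the maximum is attained by a reduced word. Otherwise the same reasoning gives a word $w_0'$ of length at most 1 with $G(w_0')>G(w_0)$. For $n=4$ both words are empty, which is absurd. For $n=3$, let $z_1z_2$ and $z_1'z_2'$ be the two lines, with midpoints $Q,Q'$. Since $L_1,L_2$ are Lagrangian,
$$
G(w_0')-G(w_0)=\omega\big(Q'-Q,\ \tfrac12(z_2+z_2')-\tfrac12(z_1+z_1')\big).
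$$
This vanishes, because the second argument is a difference of centers.
\proofend

\section{Periodic orbits about a convex hypersurface}\label{sect:convex}

In this section $M=\partial K$ is \emph{strictly convex}, that is, it has positive definite second fundamental form, and $0\in\operatorname{int}K$. For $u\ne0$, let $q(u)$ be the point of $K$ where $\omega(\cdot,u)$ is maximal, and let $h(u)$ be the maximum. Then $h$ is convex, positive and smooth away from 0, and $dh_u=\omega(q(u),\cdot)$.

By \cite{Ta1}, each exterior point $z$ corresponds to exactly two points $T^{\pm1}z$. Here $T$ is a smooth map, and $z'=Tz$ means that $\frac12(z+z')=q(z'-z)$. Thus $N(n)$ counts the $n$-periodic orbits of $T$. Fix $n\ge3$ and set
$$
D=2d\left\lfloor\frac{n-1}2\right\rfloor .
$$
We call the fixed points of $T^n$ \emph{transverse} if $dT^n$ has no eigenvalue 1 at any of them.

\subsection{Area and perimeter}

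Let $W$ be the space of closed $n$-gons modulo translations. Write $u_i=z_{i+1}-z_i$ for the edges and $m_i$ for their midpoints, and define the perimeter $P=\sum h(u_i)$. Summation by parts gives $dA=\sum\omega(m_i,du_i)$. Hence, if no edge vanishes,
\begin{equation}\label{eq:var}
d(P-A)=\sum\omega(q(u_i)-m_i,du_i).
\end{equation}
Since $\sum du_i=0$, this is zero if and only if $q(u_i)-m_i$ is independent of $i$. That happens exactly when some translate of the polygon is an orbit of $T$.

Let $X=\{A=1\}\subset W$. Identify $V$ with $\C^d$ and expand $z_j=\sum_k c_ke^{2\pi\sqrt{-1}jk/n}$. Then
$$
A=\frac n2\sum_{k=1}^{n-1}\sin\frac{2\pi k}{n}\,|c_k|^2 .
$$
The positive subspace of this form has dimension $D$. So $X$ deformation retracts onto $S^{D-1}$, equivariantly with respect to the cyclic shift $\tau$.

To smooth $P$, choose a smooth function $\rho$ on $[0,\infty)$ that is constant near 0, with $0\le\rho'\le1$ and $\rho(t)=t$ for $t\ge\eps$. Let $f=\sum\rho(h(u_i))$ on $X$. This function is smooth, proper, and $\tau$-invariant, and $P\le f\le P+n\eps$.

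\begin{lemma}\label{lm:smooth}
For small $\eps$, the critical points of $f$ are precisely the $n$-periodic orbits of $T$, rescaled to area 1, and $f=P$ near them. The nullity of such a point is $\dim\ker(dT^n-I)\le2d$.
\end{lemma}

\proof
There is $\delta>0$ such that every polygon in $X$ has an edge with $h(u_i)\ge\delta$; let $\eps<\delta$. At a critical point $Z$ one has $d\sum\rho(h(u_i))=\lambda\,dA$ on $W$. Evaluating on $Z$ gives $2\lambda\ge\delta$. As in \eqref{eq:var}, a translate of $\lambda Z$ has the midpoints $\rho'(h(u_i))q(u_i)$, all of which lie in $K$.

Let $\phi(s)$ be the minimum of $\operatorname{dist}(Q+v,K)$ over $Q\in M$ and $v\in T_QM$ with $|v|=s$. By convexity, $\phi(s)/s$ is positive and non-decreasing. If $h(u_i)\ge\eps$, the $i$-th edge of the translate touches $M$ at its midpoint. The next midpoint is in $K$, so $\lambda|u_{i+1}|/2\ge\phi(\lambda|u_i|/2)$, and therefore
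$$
|u_{i+1}|\ge\frac4\delta\,\phi\Big(\frac{\delta|u_i|}4\Big).
$$
Iterating this inequality from the long edge produces $n$ positive bounds that do not depend on $\eps$. If $\eps$ is small enough, induction gives $h(u_i)>\eps$ for all $i$, so the translate is an orbit. Conversely, an orbit has $2A=P>0$ by \eqref{eq:var}, and the same estimate applies to its rescaling.

At an orbit $Y$ one has $d^2(P-A)(Y,\cdot)=-dA$. So the radial direction is non-isotropic for this Hessian and orthogonal to $\ker dA$. Hence the nullity of $f$ equals that of $P-A$ on $W$. After a translation, a null vector is a periodic solution of $dq(\dot u_i)=\dot m_i$, which is the linearization of $z_{i+1}=Tz_i$.
\proofend

\subsection{The number of orbits}

\begin{theorem}\label{thm:convex}
Let $M\subset\R^{2d}$ be a closed strictly convex hypersurface and $n\ge3$.
\begin{enumerate}
\item If $n$ is prime, or $n=4$, or the fixed points of $T^n$ are transverse, then $N(n)\ge D$.
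\item In all cases, $N(n)\ge D/(2d-1)$ and $N_0(n)\ge1$.
\item For all $d$ and $n$ there is such an $M$ with transverse fixed points and $N(n)=D$.
\end{enumerate}
\end{theorem}

\proof
Polygons of period 1 or 2 have zero area. So $\tau$ has no fixed points in $X$, and $\Z_n$ acts freely if $n$ is prime or $n=4$. In that case $X/\Z_n$ is homotopy equivalent to a lens space of dimension $D-1$. By Krasnosel'skii's theorem \cite{Kr}, such a space cannot be covered by fewer than $D$ open sets contractible in it. Lusternik--Schnirelmann theory gives $N(n)\ge D$.

For general $n$ we may assume that $f$ has finitely many critical points. We claim that, for each $k=0,\dots,D-1$, some critical point has non-zero rational local homology in degree $k$. For $k=0$ take the minimum. Suppose that the claim fails for some $k\ge1$.

Let $\emptyset=X_0\subset\dots\subset X_s$ be regular sublevel sets, each step passing one critical value, with $X_s\simeq X$. The homology of $(X_j,X_{j-1})$ is the direct sum of the local homologies on that level. The map $\tau$ permutes the summands and fixes none of them, so its trace is zero in each degree. Since $H_k(X_j,X_{j-1})=0$, the exact sequence of the pair can be cut off at degree $k$. Therefore
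$$
\sum_{i<k}(-1)^i\operatorname{tr}\big(\tau\,|\,H_i(X_j)\big)
$$
does not depend on $j$. But it equals 0 for $j=0$, and 1 for $j=s$ because $X_s\simeq S^{D-1}$. This proves the claim.

The local homology of an isolated critical point of nullity $\nu$ occupies at most $\max(1,\nu-1)$ degrees \cite[Chapter 8]{MW}. So one orbit accounts for at most $2d-1$ values of $k$, and for only one in the transverse case. The bounds on $N(n)$ follow.

Letting $\eps\to0$ shows that a minimum point of $f$ minimizes $P$ on $X$. Suppose that it is the $l$-fold cover of a polygon $Z'$, with $l>1$. Then $\sqrt l\,Z'$, with a vertex repeated, is a point of $X$ whose perimeter is $\sqrt l$ times smaller. This contradiction shows that $N_0(n)\ge1$.

For sharpness we perturb an ellipsoid $\sum|\zeta_j|^2/a_j=1$ in $\C^d$, much as \cite{Ta3} perturbs a sphere. By \cite[Example 2.3]{ACT}, $T$ rotates the coordinate $\zeta_j$ through the angle $2\arctan(t/a_j)$, where $t>0$ is determined by
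$$
\sum_j\frac{|\zeta_j|^2}{a_j(1+t^2/a_j^2)}=1 .
$$
Choose the $a_j$ so that the numbers $a_j\tan(\pi k/n)$, for $1\le j\le d$ and $0<k<n/2$, are distinct. The fixed points of $T^n$ then form $D/2$ circles, labelled by $(j,k)$, in the coordinate lines. Along each circle, $dT^n$ is a non-trivial shear in that line and a non-trivial rotation in the others. By Lemma \ref{lm:smooth}, $f$ is Morse--Bott with $D/2$ critical circles.

Replace $h$ by $h+sg$. Here $g$ is smooth off 0, homogeneous of degree one, and equal to $r\sum_{l\ge1}2^{-l}\cos l\varphi$ in polar coordinates on each coordinate line. On the circle $(j,k)$, the function $\sum g(u_i)$ is a positive multiple of $\sum_{l\ge1}2^{-n'l}\cos n'l\varphi$, where $n'=n/\gcd(n,k)$. Up to constants this is a Poisson kernel. It is a Morse function whose critical points form two $\Z_n$-orbits. So, for small $s\ne0$, each circle splits into exactly two transverse orbits.

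No other orbits appear, because the critical points stay in a compact set and their edges stay bounded below, uniformly in $s$. The lower bound was obtained in Lemma \ref{lm:smooth}. If orbits escaped to infinity as $s\to0$, the midpoints would, along a subsequence, tend alternately to some $q(u)$ and $q(-u)$. Then $z_{n+1}+z_1$ would be bounded for odd $n$, and $z_{n+1}-z_1$ would have a non-zero limit for even $n$. Both contradict $z_{n+1}=z_1$. Finally, an orbit of area $\lambda^2$ gives a point of $X$ with $P=2\lambda$, so $P$ is bounded on the critical points.
\proofend

\section{Periodic orbits about a generic submanifold}\label{sect:gen}

We return to an arbitrary $M$. Let $\beta$ be the larger of 3 and the sum of its mod 2 Betti numbers. ``Sphere'' means a manifold homeomorphic to a sphere. The space of immersions carries the $C^\infty$ topology.

\subsection{Branches at infinity}

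The \emph{height function} of $\xi\in V\setminus0$ is $x\mapsto\omega(\iota(x),\xi)$. We call $\xi$ \emph{Morse} if this function is Morse. Each Morse critical point continues to a smooth local map $\xi\mapsto a(\xi)\in M$, which we call a \emph{branch}. Set
$$
q_a=\iota\circ a,\qquad h_a(\xi)=\omega(q_a(\xi),\xi).
$$
Then $dh_a=\omega(q_a,\cdot)$, so $q_a$ is the Hamiltonian vector field of $h_a$. Differentiating the critical point equation shows that $a$ is a submersion and that $\ker da=T^\omega_{a(\xi)}M$, the symplectic complement of the tangent space.

Let $R$ be large and $z=\pm R\xi$. The equation $\omega(T_xM,z-\iota(x))=0$ is an $O(1/R)$ perturbation of the critical point equation. It has a solution $x=a(\xi)+O(1/R)$, continuous in $\xi$, and $z$ corresponds to $2\iota(x)-z$. We call this \emph{reflecting in the branch} $a$. If we write $z_i=(-1)^{i-1}R\xi_i$, such a step reads
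\begin{equation}\label{eq:step}
\xi_{i+1}=\xi_i+(-1)^i\,\frac2R\,q_a(\xi_i)+O(R^{-2}),
\end{equation}
uniformly on compact subsets of the domain of $a$. So reflecting alternately in $b$ and $a$ is Euler's method for the field $q_a-q_b$.

Let $\Omega$ be the open set of those $\xi$ whose height function has at least three Morse critical points. Let $\mathfrak g_\xi$ be the Lie algebra generated, under the Poisson bracket, by the germs at $\xi$ of all differences $h_a-h_b$. Call $\xi\in\Omega$ \emph{good} if the differentials at $\xi$ of the elements of $\mathfrak g_\xi$ span $V^*$. The good points form an open set, invariant under $\xi\mapsto t\xi$ for $t\ne0$.

\subsection{General position}

Let $E$ be the $2d$-dimensional manifold of pairs $(x,\xi)$ with $\xi\ne0$ and $\omega(T_xM,\xi)=0$. Let $\Sigma\subset V\setminus0$ be the closed set of those $\xi$ whose height function has two or more degenerate critical points, or a degenerate one that is not of birth-death type.

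A subset of a $2d$-manifold is \emph{negligible} if it is covered by countably many smooth images of manifolds of dimension at most $2d-2$. Removing a closed negligible set does not disconnect a connected manifold.

The next lemma is in the spirit of Lobry's theorem that generic pairs of vector fields are bracket generating \cite{Lo}.

\begin{lemma}\label{lm:generic}
A residual set of immersions has the following properties.
\begin{enumerate}
\item[(a)] No open subset of $M$ lies in an affine hyperplane. If $a(\xi)\ne b(\xi)$ for two branches, then $q_a(\xi)\ne q_b(\xi)$.
\item[(b)] The set $\Sigma$ and its preimage in $E$ are negligible.
\item[(c)] The points of $\Omega$ that are not good form a negligible set.
\item[(d)] For any three distinct branches $a,b,c$ over an open set, the following holds at a dense set of points $\xi$. Whenever $dc_\xi(v)\ne0$, there is $f\in\mathfrak g_\xi$ with $df_\xi=0$ and $d^2f_\xi(v,v)\ne0$.
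\end{enumerate}
One may also require that two prescribed non-zero vectors be Morse, and good if they lie in $\Omega$.
\end{lemma}

\proof
We apply Thom's multijet transversality theorem \cite{GG}, with $\xi$ as a parameter. Consider the jets of $\iota$ at $s$ distinct points together with a vector $\xi$ for which all these points are critical. Criticality imposes $sm$ conditions, which balance the $sm$ coordinates of the points. Hence a further semialgebraic condition of codimension $\kappa$ holds, for generic $\iota$, along a countable union of manifolds of dimension at most $2d-\kappa$. For a prescribed $\xi$ it does not hold at all if $\kappa\ge1$.

This gives (b). The equation $q_a=q_b$ has codimension $2d$, so it holds for countably many $\xi$. It is invariant under dilations, so it holds for none. The condition that a $k$-jet lie in some hyperplane has arbitrarily large codimension as $k$ grows. This gives (a).

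For (c) and (d), let $\mathcal Z$ be the manifold of jets of high order at three points, together with a vector $\xi_0$ for which they are Morse critical points $a,b,c$. The jets of $h_a,h_b,h_c$ at $\xi_0$ are rational functions on $\mathcal Z$. Put
$$
H=h_a-h_b,\qquad X=q_a-q_b,\qquad g_i=X^i(h_c-h_b)\in\mathfrak g_{\xi_0},
$$
where $X^i$ is the iterated derivative along $X$. Let $\mathcal Z_c\subset\mathcal Z$ be the set where $H(\xi_0)\ne0$ and $dc(X)\ne0$. Its complement is the condition that $q_a-q_b$ lie in one of two proper subspaces, $\xi_0^\omega$ or $T_c^\omega M$. Exchanging $b$ and $c$ gives a set $\mathcal Z_b$, defined by a condition on the independent vector $q_a-q_c$. Hence the complement of $\mathcal Z_b\cup\mathcal Z_c$ has codimension at least 2, and it suffices to work on $\mathcal Z_c$.

Choose a function $y$ on $M$ that vanishes at $c(\xi_0)$, such that $\theta=dy\circ dc$ satisfies $\theta(X)=1$. Note that $\theta(\xi_0)=0$. Near $c(\xi_0)$ replace $\iota$ by $\iota+y^je$, with $j\ge3$ and $e\in V$, and write $l=\omega(e,\cdot)$ and $r=|\xi-\xi_0|$. This leaves $X$ unchanged, and it changes the critical value $h_c$ by
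\begin{equation}\label{eq:change}
y(c(\xi))^j\,l(\xi)+O\big(r^{2j-2}l(\xi)^2\big).
\end{equation}

First let $l(\xi_0)=0$. Then \eqref{eq:change} is $\theta^jl+O(r^{j+2})$, with the forms evaluated on $\xi-\xi_0$. So at $\xi_0$ the differentials $dg_i$ with $i<j$ do not change, and $dg_j$ changes by $j!\,(l+j\,l(X)\theta)$. This expression is an automorphism of the annihilator of $\xi_0$. That annihilator is complementary to $dH$, since $dH(\xi_0)=H(\xi_0)\ne0$. Consequently $dg_3,\dots,dg_{2d+2}$, taken modulo $dH$, are independent variables on $\mathcal Z_c$. For $2d$ vectors in a $(2d-1)$-dimensional space, failing to span is a condition of codimension 2. This proves (c).

For (d), consider on $\mathcal Z_c\times V\times V$, where $dc(v)\ne0$, the equations
$$
d^2g_i(v,v)=dg_i(w),\qquad i=1,\dots,4d+1 .
$$
Choose $y$ so that also $\theta(v)\ne0$, and take $j=i+2$ and $l(\xi_0)\ne0$. By \eqref{eq:change}, the 2-jet of $g_i$ changes by a non-zero multiple of $\theta^2$, and the earlier 2-jets do not change. So the equations are independent. The pair $(v,w)$ has only $4d$ coordinates, so the system is solvable only over a subset of $\mathcal Z_c$ of positive codimension. Off this subset no $w$ exists for any such $v$. By linear algebra, some combination $f$ of the $g_i$ then has $df=0$ and $d^2f(v,v)\ne0$.
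\proofend

In the next subsection $\iota$ has the properties listed in Lemma \ref{lm:generic}.

\subsection{Steering}

An \emph{elementary map} is the time-$t$ map, $t>0$, of a field $q_a-q_b$ near a trajectory that starts and ends in $\Omega$. The two branches must be defined and distinct along this trajectory. A \emph{local flow} is the flow of an element of some $\mathfrak g_\xi$, inside a ball in $\Omega$ on which at least three branches, including those involved, are defined. A finite composition of germs of these two kinds is called \emph{admissible}.

By the product formulas for the flows of a sum and of a bracket, an admissible map is, on a small ball, a uniform limit of compositions of elementary maps. Local flows take a good point to every nearby point. By (c), they therefore connect any two good points in one component of $\Omega$.

\begin{lemma}\label{lm:antipode}
If $M$ is not a sphere, then $\Omega$ is connected and contains $V\setminus(\Sigma\cup0)$. Suppose that $M$ is not a sphere, or that $m\le2d-3$, or that $d=1$ and $\Omega\ne\emptyset$. Then some admissible map takes a good Morse vector $\xi_0$ to $-\xi_0$.
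\end{lemma}

\proof
Let $\xi\notin\Sigma\cup\Omega$ be non-zero. After removing the birth-death point, if there is one, its height function has two critical points. So $M$ is a sphere by Reeb's theorem. Together with (b), this settles the case of non-spheres.

Let $m\le2d-3$, and let $E'\subset E$ be the open set of pairs $(x,\xi)$ for which $x$ is neither a global maximum nor a global minimum. Fix $x$. In the space $T_x^\omega M$, of dimension at least 3, the vectors for which $x$ is a global maximum form a closed convex cone. By (a) it contains no line, so some hyperplane of this space meets it only at 0. This hyperplane contains a path from a vector to its opposite that avoids 0. Hence some component of $E'$ is invariant under $\xi\mapsto-\xi$. Remove from it the preimage of $\Sigma$; the remaining set $E_0$ is connected by (b).

For $(x,\xi)\in E_0$ the global extrema are Morse points, so $\xi\in\Omega$ if $x$ is a Morse point. Otherwise $x$ is a birth-death point, and the projection $E\to V$ has a fold there. The nearby Morse points then project onto one side of the fold, which is a connected subset of $\Omega$. Thus the component of $\Omega$ containing $\xi$ extends to a locally constant function on $E_0$. So a single component of $\Omega$ is invariant under $\xi\mapsto-\xi$, which suffices.

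Let $d=1$. Negligible conic sets are empty, so $\Sigma=\emptyset$ and all of $\Omega$ is good. The complement of $\Omega$ consists of finitely many closed sectors, possibly rays. Near each of them the maximum $a$ and the minimum $b$ are branches. Since $\omega(q_a-q_b,\xi)>0$, an elementary map crosses the sector, always in the same sense. So all points of $\Omega$ are connected by admissible maps.
\proofend

We can also steer the derivative.

\begin{lemma}\label{lm:twist}
Let $\xi_0$ be good and Morse, and let $v\ne0$. There is a family of admissible maps fixing $\xi_0$, defined for small $s$, with derivatives $e^{sY}$ at $\xi_0$, such that $\omega(Yv,v)\ne0$.
\end{lemma}

\proof
Take a small ball $U$ of good Morse vectors around $\xi_0$. Consider the compositions $\Theta$ of flows of the fields $q_a-q_b$ inside $U$. Suppose that $dc(d\Theta\,v)=0$ for every $\Theta$ and every branch $c$. The variational equation of these flows then gives $d\Theta\,v=v$. By the Chow--Rashevskii theorem \cite{Ju}, the points $\Theta(\xi_0)$ fill $U$. So $\omega(T_{c(\xi)}M,v)=0$ for all $\xi\in U$. Since $c$ is a submersion, this contradicts (a).

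Thus $dc(d\Theta\,v)\ne0$ for some $\Theta$ and $c$. After composing $\Theta$ with short local flows, we may assume that (d) holds at $\Theta(\xi_0)$. Let $f$ be the function it provides for the vector $d\Theta\,v$. The Hamiltonian flow of $f\circ\Theta$ is admissible and fixes $\xi_0$, and $\omega(Yv,v)=d^2f(d\Theta\,v,d\Theta\,v)\ne0$.
\proofend

\begin{lemma}\label{lm:close}
Let $\xi_0$ be good and Morse.
\begin{enumerate}
\item Let $\sigma=\pm1$. If some admissible $\Psi$ takes $\xi_0$ to $\sigma\xi_0$, then one can choose it so that $d\Psi-\sigma I$ is invertible at $\xi_0$.
\item If $\xi_0\in L_1$ and some admissible $\Psi$ takes $\xi_0$ into $L_2$, then one can choose it so that $d\Psi(L_1)$ is transverse to $L_2$.
\end{enumerate}
\end{lemma}

\proof
Let $\Lambda_s$ be a smooth family of linear maps and $v\in\ker\Lambda_0$. If $\Lambda_0'v\notin\operatorname{im}\Lambda_0$, then $\Lambda_s$ has larger rank than $\Lambda_0$ for small $s\ne0$.

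In the first case, put $B=\sigma\,d\Psi$ and choose $\Psi$ with $\dim\ker(B-I)$ minimal. If $Bv=v\ne0$, precompose $\Psi$ with the maps of Lemma \ref{lm:twist}, and take $\Lambda_s=e^{sY}-B^{-1}$. Since $B$ is symplectic, the image of $\Lambda_0$ lies in $v^\omega$, whereas $Yv\notin v^\omega$. So the kernel of $Be^{sY}-I$ is smaller, a contradiction.

In the second case, put $L=d\Psi^{-1}(L_2)$ and minimize $\dim(L_1\cap L)$. For a non-zero $v\in L_1\cap L$ one has $L_1+L\subset v^\omega$. The same argument applies to $\Lambda_s=e^{sY}:L_1\to V/L$.
\proofend

\subsection{Exponential growth}

\begin{theorem}\label{thm:exp}
Fix $M$ and $L_1,L_2$. There is an open dense set of immersions $M\to\R^{2d}$, each of which either embeds $M$ as a strictly convex hypersurface or has the following properties.
\begin{enumerate}
\item $N_0(n)\ge(\beta-1)^{n-o(n)}$ as $n\to\infty$ through even values.
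\item The same holds through odd values if $M$ is not a sphere, or $m=1$, or $m\le2d-3$.
\item If $M$ is not a sphere, then $S(n)\ge(\beta-1)^{n-o(n)}$.
\end{enumerate}
\end{theorem}

\proof
Let $\iota$ be as in Lemma \ref{lm:generic}, the prescribed vectors being one in $L_1$ and one in $L_2$. If $\Omega=\emptyset$, every Morse height function has two critical points. By the Chern--Lashof theorem \cite{CL}, $\iota$ then embeds $M$ as a convex hypersurface in an affine subspace, which is all of $V$ by (a). Such an embedding is a limit of strictly convex ones, and these form an open set. So let $\Omega\ne\emptyset$. We prove the estimates for all immersions near $\iota$.

Put $\sigma=(-1)^n$. Apply Lemma \ref{lm:close} to the identity if $\sigma=1$, and to the map of Lemma \ref{lm:antipode} if $\sigma=-1$. We obtain an admissible $\Psi$ and a good Morse vector $\xi_0$ at which $\Psi-\sigma I$ has a transverse zero. By the Morse inequalities, there are at least $\beta$ branches at $\xi_0$.

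Choose a small closed ball $U$ about $\xi_0$. We require that $\Psi-\sigma I$ have non-zero degree on $U$, and that these branches have pairwise disjoint images in $V$ over a neighborhood of $U$. Approximate $\Psi$ by a composition $\Psi'$ of elementary maps with the same degree. If $U$ is small enough, then at the beginning, at the end, and at each junction of the composition, at least three branches are defined on the whole image of $U$, including those used just before and just after.

These data consist of finitely many branches with distinct values over compact sets, and of a non-zero degree. They persist under small perturbations of $\iota$, and we use nothing else. From now on the letters of our words are branches.

\emph{The steering word.} Replace each elementary map in $\Psi'$, the time-$t$ map of $q_a-q_b$, by the word $(ba)^{\lfloor tR/2\rfloor}$. Insert two letters at the beginning and at each junction, so that adjacent letters are always distinct; three branches suffice for this. By \eqref{eq:step}, the resulting word acts on $U$ as $\Psi'+O(1/R)$. Fix $0<\delta<1/2$, and let $R$ be a small multiple of $n$, so that this word has at most $\delta n$ letters.

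\emph{Idle words.} Take $\beta$ branches at $\xi_0$, among them $a$ and $b$, and a large odd $\ell$. At least $(\beta-1)^{\ell-3}$ reduced words of length $\ell$ in these branches begin with $a$ and end with $b$. Sort them by the formal alternating sum of their letters. The largest class $\mathcal W$ satisfies
$$
|\mathcal W|\ge(\beta-1)^{\ell-3}(2\ell+1)^{-\beta}.
$$
For $u,u'\in\mathcal W$, the word $uu'$ is reduced, and its alternating sum is zero because $\ell$ is odd. By \eqref{eq:step}, it moves $\xi$ by $O(R^{-2})$. A concatenation of at most $n$ such pairs is reduced and moves $\xi$ by $O(1/n)$.

\emph{Closing up.} Take any $u_1,\dots,u_{2s}\in\mathcal W$, then the steering word, and then between 2 and $2\ell+1$ further letters. Choose $s$ and these last letters so that the whole word has length $n$ and is cyclically reduced. This makes sense because $\xi_0$ and $-\xi_0$ have the same branches. Note that $2s\ell\ge(1-\delta)n-O(1)$.

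The word defines a continuous map $\xi_1\mapsto\xi_{n+1}$ on $U$, equal to $\Psi'+O(1/n)$ uniformly in the $u_i$. For large $n$, the degree gives a solution of $\xi_{n+1}=\sigma\xi_1$, that is, of $z_{n+1}=z_1$. This is an $n$-periodic orbit. It is non-degenerate, because consecutive midpoints lie within $O(1/n)$ of values of distinct branches, and these are a definite distance apart.

The midpoints determine $u_1,\dots,u_{2s}$, since the branches near $U$ have disjoint images. If the orbit has a period $k\le n/2$, the $u_i$ are determined by $k$ and by their first $n/2$ letters. Allowing for shifts and reversal, we get
$$
2n\,N_0(n)\ge|\mathcal W|^{2s}-n\,|\mathcal W|^{\,n/(2\ell)+1}.
$$
Hence the lower limit of $\frac1n\log N_0(n)$ along the given parity is at least $\frac{1-\delta}{\ell}\log|\mathcal W|$. Letting $\delta\to0$ and $\ell\to\infty$ proves the first two statements.

If $M$ is not a sphere, the two prescribed vectors are good points of the connected set $\Omega$. The second part of Lemma \ref{lm:close} gives an admissible $\Psi$ such that the induced map $L_1\to V/L_2$ has a transverse zero at the first of them. The same words then produce solutions of $\xi_1\in L_1$, $\xi_{n+1}\in L_2$. These are non-degenerate shots, and different choices of the $u_i$ give different shots.
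\proofend

Combining Theorems \ref{thm:min}, \ref{thm:convex}, and \ref{thm:exp}, we obtain the following.

\begin{corollary}
For an open dense set of immersions of any closed connected $M$, every sufficiently large $n$ is the minimal period of a non-degenerate orbit, and $N(n)>\lfloor(n-1)/2\rfloor$ for all large even $n$. The same inequality holds for all large odd $n$, except possibly when $M$ is a non-convex sphere of dimension at least 2 and codimension at most 2.
\end{corollary}

\end{document}
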